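\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\KL}{\mathrm{KL}}

\title{Competitive analysis of active top-$K$ ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to find the top $K$ of $n$ items from noisy pairwise comparisons under strong stochastic transitivity (SST), when the algorithm chooses which pairs to compare. Chen, Gopi, Mao and Schneider showed that if all pairs are sampled equally, then not knowing the noise probabilities costs a factor $\tilde\Theta(\sqrt n)$, and they asked what happens in the active setting. We determine the optimal competitive ratios up to constant factors. First, an adaptive algorithm that knows nothing about the probabilities can match, within a \emph{constant} factor on every instance, the best non-adaptive algorithm that knows them. Second, the $\sqrt n$ barrier disappears even without adaptivity: among non-adaptive algorithms that choose their own pairs, the optimal ratio is $\Theta(\log^2 n)$. Third, when both the algorithm and its competitor are adaptive, the optimal ratio is $\Theta(n)$, and it is $\Theta(n\log n)$ when both have a fixed number $R\ge2$ of rounds.
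\end{abstract}

\section{Introduction}

Selecting the best few items from pairwise comparisons is a basic task in crowdsourcing, search and recommendation. Comparisons are noisy, and parametric descriptions of the noise can fit poorly. The strong stochastic transitivity (SST) model \cite{SBGW} avoids them. It requires only that a better item be at least as likely as a worse item to beat any given opponent.

In such a large model, an algorithm can be optimal in the worst case and wasteful on most instances. Chen, Gopi, Mao and Schneider \cite{CGMS} therefore compared an algorithm, instance by instance, with the best algorithm that knows the matrix of winning probabilities but not which item has which rank. The ideal is a constant ratio between the two sample complexities. They proved that this ideal is out of reach when the data consist of $r$ comparisons of every pair: the best possible ratio is $\tilde\Theta(\sqrt n)$. They left open the active setting, in which the algorithm decides what to compare.

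In this paper, we resolve that problem. The algorithm and its informed competitor can each be adaptive or non-adaptive, and we find the optimal ratio in all four cases.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & non-adaptive competitor & adaptive competitor\\
\midrule
non-adaptive algorithm & $\Theta(\log^2 n)$ & $\Theta(n^2\log n)$\\
adaptive algorithm & $\Theta(1)$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{center}
The first column includes the competitor of \cite{CGMS}. Thus the ideal constant ratio against that competitor is attained once we may choose the comparisons, and most of the gain needs no feedback at all. The second column shows that knowing the matrix is worth much more to a competitor that can act on what it learns. We assume nothing beyond SST. In particular, the probabilities may be arbitrarily close to $0$ or $1$.

Our main tool is the reuse of \emph{witnesses}. A witness for two items is an opponent against which they perform noticeably differently. Finding one is expensive, but under SST it also separates everything above the better item from everything below the worse one. Our adaptive algorithms arrange to pay for a few well-placed witnesses.

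\subsection{Related Work}

Shah and Wainwright \cite{SW} analyzed the algorithm that counts wins, and Heckel et al.\ \cite{HSRW} gave its active counterpart, whose guarantees depend on differences of row sums. Ren, Liu and Shroff \cite{RLS} treat active top-$K$ selection under SST together with a stochastic triangle inequality. Chen, Li and Mao \cite{CLM} obtain a polylogarithmic competitive ratio in the multinomial logit model, and Goldberger and Rudi \cite{GR} obtain asymptotic optimality in latent utility models. Limited rounds are studied in \cite{BMW,BMP,CMM} for fixed noise levels, in \cite{AKP} for approximate selection under SST, and in \cite{TZZ} for bandits.

The closest work on the active side is that of Saad, Verzelen and Carpentier \cite{SVC}. They rank the rows of a monotone matrix, and they find its best row with about $\sum_{v>1} n/\|P_1-P_v\|_2^2$ queries, up to factors polylogarithmic in $n$ and in the gaps. For $k=1$ and probabilities bounded away from $0$ and $1$, this bound and our Lemmas~\ref{lem:H} and~\ref{lem:D} give the second row of the table up to those factors. Our Lemma~\ref{lem:search} follows their multiscale search, which builds on \cite{JHR}. We also use median elimination \cite{EMM}, accept/reject rules as in \cite{BWV}, a hardness measure modelled on \cite{ABM}, and exchange arguments in the spirit of \cite{SJR}. Our hard instances borrow from \cite{CGMS} the idea of reference items that can be recognized by their strengths.

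\section{Preliminaries and Problem Setup}

A matrix $P\in[0,1]^{n\times n}$ is \emph{SST} if $P_{uv}+P_{vu}=1$ for all $u,v$, and $P_{ul}\ge P_{vl}$ for all $u<v$ and all $l$. An \emph{instance} is a triple $S=(n,k,P)$ with $P$ SST and $1\le k<n$.

\begin{definition}
In the active top-$K$ problem, the item of rank $u$ receives the label $\sigma(u)$, where $\sigma$ is a uniformly random permutation. The algorithm is given $n$, $k$ and a budget $T$, and makes at most $T$ queries. A query names two labels. If their ranks are $u$ and $v$, the first wins with probability $P_{uv}$, independently of the past. The algorithm succeeds if it outputs $\{\sigma(1),\dots,\sigma(k)\}$.
\end{definition}

An $R$-round algorithm submits its queries in $R$ batches. So $R=1$ means non-adaptive, and $R=\infty$ means unrestricted. Let $T_{min}(S,A)$ be the least $T_0$ such that $A$ succeeds on $S$ with probability at least $3/4$ for every budget $T\ge T_0$. Let $\OPT_R(S)$ be its minimum over $R$-round algorithms. The minimizer may depend on $S$, so in effect it knows $P$. The optimal \emph{competitive ratio} is
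\[
\rho(R,R')=\inf_{A\text{ with $R$ rounds}}\ \sup_S\ \frac{T_{min}(S,A)}{\OPT_{R'}(S)},
\]
where $S$ ranges over instances on $n$ items with $P_k\ne P_{k+1}$. If $r_{min}(S)$ is the optimal number of samples per pair in \cite{CGMS}, then $\OPT_1(S)\le n^2r_{min}(S)$.

In proofs we name items by their ranks, and we call an opponent a \emph{column}. Items $1,\dots,k$ are \emph{top} items and the others are \emph{bottom} items. Comparing an item with itself is a fair coin toss. Reversing all answers exchanges top and bottom, so each statement has a mirror image. The letters $c,C$ denote positive absolute constants, and $n$ is sufficiently large.

We work with the angles $\theta_{uv}=\arcsin\sqrt{P_{uv}}$, which can be estimated equally well everywhere in their range (Appendix~\ref{app}). They are nonincreasing in $u$ and nondecreasing in $v$, and $\theta_{uv}+\theta_{vu}=\pi/2$. For $u\le v$ define
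\[
\delta(u,v)=\max_l(\theta_{ul}-\theta_{vl}),\qquad
D(u,v)=\sum_l(\theta_{ul}-\theta_{vl})^2,\qquad
X(u,v)=\sum_{l:\,P_{ul}\ge 6P_{vl}}P_{ul}.
\]
All three are nondecreasing as the interval $[u,v]$ grows, and $\delta$ satisfies the triangle inequality. Fact~\ref{fact:kl} gives $X\le 3D$. Finally, let
\[
H(S)=\max\Big\{\max_{1\le j\le n-k}\frac{j}{\delta(k,k+j)^2},\ \max_{1\le j\le k}\frac{j}{\delta(k+1-j,k+1)^2}\Big\}.
\]
Since $\delta\le\pi/2$, we have $H(S)\ge n/5$.

\section{Main Results}

Our first theorem gives a constant ratio against every non-adaptive competitor.

\begin{theorem}\label{thm:const}
There is an adaptive algorithm $A$ with $T_{min}(S,A)=O(\OPT_1(S))$ for every instance $S$. Moreover, $\rho(\infty,1)=\Theta(1)$.
\end{theorem}

The next two theorems complete the table.

\begin{theorem}\label{thm:active}
$\rho(\infty,\infty)=\Theta(n)$.
\end{theorem}

\begin{theorem}\label{thm:one}
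$\rho(1,1)=\Theta(\log^2n)$ and $\rho(1,\infty)=\Theta(n^2\log n)$.
\end{theorem}

Our last theorem concerns intermediate amounts of adaptivity.

\begin{theorem}\label{thm:rounds}
(a) For each fixed $R\ge2$, $\rho(R,R)=\Theta(n\log n)$, with constants depending on $R$.

(b) For all $R\ge1$,
\[
c\,n^{1+4^{1-R}}\le\rho(R,\infty)\le C\,n^{1+(2/3)^{\lfloor (R-1)/4\rfloor}}\log^4n .
\]
In particular, $\Theta(\log\log n)$ rounds are necessary and sufficient for a ratio of $\tilde O(n)$.
\end{theorem}

The upper bounds hold for all $k$, and the algorithms run in time polynomial in $n$ and $T$. We do not determine the exact exponent in part (b).

\subsection{Main Techniques and Overview}

Section~\ref{sec:lb} bounds the competitor's sample complexity from below. The key step is a dichotomy (Lemma~\ref{lem:dich}). If a non-adaptive competitor can separate a top item from $\sqrt n$ bottom items, then either it has a factor $\log n$ to spare, or it relies on wins that are much rarer for the bottom items.

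Section~\ref{sec:tools} introduces the basic subroutines and the non-adaptive algorithm. That algorithm orders the columns at random and spends effort proportional to $1/i$ on the $i$th one.

Section~\ref{sec:const} proves the constant ratio, with one test for each side of the dichotomy. The spare logarithm pays for finding a common witness. Rare wins are detected by a race that ends quickly for bottom items and may run forever for top items.

Section~\ref{sec:linear} proves the ratio $O(n)$. A witness that is hard to find must involve one of a few items near the end of the remaining list, and then it eliminates almost everything. A potential function balances these two effects with no logarithmic loss.

Section~\ref{sec:rounds} treats limited rounds, and Section~\ref{sec:hard} proves the matching hardness results.

\section{Lower bounds on the sample complexity of an instance}\label{sec:lb}

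\begin{lemma}\label{lem:swap}
Fix ranks $u<v$ and $t\ge0$, and let $\delta=\delta(u,v)$. Watch a run until it ends or is about to exceed $t$ answers to queries involving $u$ or $v$. Let $E$ be an event determined by the labels of $u,v$ and by the coins, announced queries, answers and output seen so far. Let $E'$ be the same event with $u$ and $v$ exchanged. Then
\[
\Pr[E]\le\Pr[E']+2\delta\sqrt t,\qquad \Pr[E]\le2\Pr[E']+8t\delta^2 .
\]
\end{lemma}
\begin{proof}
Compare $\sigma$ with the labelling in which $u$ and $v$ trade labels. The angle of a query involving one of them changes by at most $\delta$. The angle of a query involving both changes by $\theta_{uv}-\theta_{vu}=2(\theta_{uv}-\theta_{vv})\le2\delta$. Apply Fact~\ref{fact:aff} and average over $\sigma$.
\end{proof}

Let $N_u$ be the number of queries involving $u$. Suppose $u\le k<v$, and let $E$ say that $N_u,N_v\le t$ and that the output contains $u$ but not $v$. Then $E$ and $E'$ are disjoint, so
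\begin{equation}\label{eq:half}
\Pr[\text{success and }N_u,N_v\le t]\le\tfrac12+\delta(u,v)\sqrt{2t}.
\end{equation}

\begin{lemma}\label{lem:H}
$\OPT_\infty(S)\ge cH(S)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $\delta=\delta(k,k+j)$. Let $\eps$ be a small constant, let $t=\lfloor\eps/\delta^2\rfloor$, and suppose $T\le\eps^2j/\delta^2$. At most $2T/(t+1)\le2\eps j$ items have $N_v>t$. So some $v\in(k,k+j]$ has $\Pr[N_v>t]\le2\eps$.

Let $E$ say that $k$ is named for the $(t+1)$st time while $v$ has been named at most $t$ times. This is decided within $2t$ answers involving $k$ or $v$, and $E'$ implies $N_v>t$. Lemma~\ref{lem:swap} gives $\Pr[E]\le20\eps$. Hence $N_k,N_v\le t$ except with probability $22\eps$. By \eqref{eq:half}, the success probability is at most $\frac12+\sqrt{2\eps}+22\eps<\frac34$.
\end{proof}

For non-adaptive algorithms we may fix the coins. Each query between distinct items then lands on a uniformly random pair of distinct ranks.

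\begin{lemma}\label{lem:D}
$\OPT_1(S)\ge cn^2/D(k,k+1)$. In particular, $\OPT_1(S)\ge cn$.
\end{lemma}
\begin{proof}
Let $D=D(k,k+1)$. Exchanging rows $k,k+1$ and then columns $k,k+1$ changes $\theta$ by at most $2\sqrt{2D}$ in Frobenius norm. So the squared changes of the $T$ queried angles have expected sum at most $8TD/(n(n-1))$. By Fact~\ref{fact:aff}, the expected total variation distance between the two runs is at most the square root of this quantity. The two runs have different correct outputs, so this distance must be at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:dich}
There is a constant $c_0>0$ with the following property. Let $r\ge\OPT_1(S)/n^2$, let $u=k+1-j$ be a top item, and let $k+\sqrt n\le v\le n$. Then
\[
rD(u,v)\ge c_0\ln n\qquad\text{or}\qquad rX(u,v)\ge c_0\ln(j+1).
\]
\end{lemma}
\begin{proof}
Let $J=\lfloor n^{1/8}\rfloor$. It suffices to treat $j\le J$. Indeed, since $X\le3D$, the case $j=J$ gives the first alternative for all larger $j$, with a smaller constant.

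Suppose both inequalities fail for a small $c_0$, and take a successful deterministic algorithm with at most $rn^2$ non-adaptive queries. Put $w=k+J$, $U=[u,k]$, $W=[k+1,w]$ and $I=U\cup W$.

\emph{Comparisons inside $I$ can be ignored.} Their angles are within $\omega=\theta_{uw}-\pi/4$ of $\pi/4$. For $w\le l\le v$ we have $\theta_{ul}-\theta_{vl}\ge\omega$, so $\omega^2\le2D(u,v)/\sqrt n$. Replace all comparisons inside $I$ by fair coins. The squared changes of the queried angles have expected sum at most $8rJ^2\omega^2=o(1)$. So the algorithm still succeeds with probability $3/4-o(1)$. We work in this modified model.

\emph{A bound on success.} For $y,z\in I$, consider the results of item $y$ against the columns outside $I$. Let $\Lambda_{yz}$ be their likelihood under row $z$ divided by their likelihood under row $y$. Given $\sigma$, the results of different items of $I$ are independent. For $y\in U$ and $z\in W$, the likelihood ratio for trading their labels is $\Lambda_{yz}\Lambda_{zy}$. Therefore
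\[
\E[\one_{\rm success}\Lambda_{yz}\Lambda_{zy}]\le\Pr\big[\text{the output has ranks }([k]\setminus\{y\})\cup\{z\}\big].
\]
The events on the right are disjoint. So $Z=\sum_{y\in U,z\in W}\Lambda_{yz}\Lambda_{zy}$ satisfies $\E[\one_{\rm success}Z]\le1$, and the success probability is at most $\Pr[Z<20]+1/20$. We get a contradiction by showing that $Z\ge20$ with probability at least $0.8$.

\emph{Light items.} Let $g_l=\theta_{ul}-\theta_{wl}$ and $Q=\{l\notin I:P_{ul}\ge6P_{wl}\}$. In a column outside $I$, the rows of $I$ all lie on the same side of $1/2$. Thus $g_l\le\pi/4$ for $l\notin I$, and $P_{ul}\le1/2$ for $l\in Q$. Let $N_{yl}$ count the queries between $y$ and $l$, so that $\E N_{yl}\le4r$. Call $y\in I$ \emph{light} if
\[
\sum_{l\notin I}N_{yl}g_l^2\le400c_0\ln n\qquad\text{and}\qquad\sum_{l\in Q}N_{yl}P_{ul}\le400c_0\ln(j+1).
\]
By Markov's inequality each item is light with probability at least $0.98$. So with probability at least $0.92$, at least half of $U$ and at least half of $W$ are light. Fix such a $\sigma$. We reveal the results in three steps.

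First reveal the results of $U$ against $Q$. A light item loses all of them with probability at least $(j+1)^{-800c_0}$. For small $c_0$,
\[
\big(1-(j+1)^{-800c_0}\big)^{j/2}\le0.01\qquad\text{for all }j\ge1 .
\]
So with probability at least $0.99$ some light $y\in U$ loses all of them. Fix the first such $y$. The columns in $Q$ contribute a factor of at least $1$ to $\Lambda_{yz}$ for every $z\in W$.

Next reveal the other results of $y$. For $l\notin I\cup Q$ we have $P_{zl}\le P_{yl}\le6P_{zl}$. By Fact~\ref{fact:kl}, these results have divergence at most $9600c_0\ln n$ between rows $y$ and $z$, and so $\Pr[\Lambda_{yz}<n^{-1/20}]\le1/400$. With probability at least $0.99$, this happens for at most $J/4$ items $z$. Then there is a set $W'\subseteq W$ of at least $J/4$ light items with $\Lambda_{yz}\ge n^{-1/20}$.

Finally reveal the results of $W'$. The variables $\sqrt{\Lambda_{zy}}$, $z\in W'$, are independent and have variance at most $1$. Their means are at least
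\[
\prod_{l\notin I}(\cos g_l)^{N_{zl}}\ge n^{-400c_0},
\]
because $\cos x\ge e^{-x^2}$ on $[0,\pi/4]$. By Chebyshev's inequality, their sum is at least $|W'|n^{-400c_0}/2$ with probability $1-o(1)$. Cauchy--Schwarz then gives $Z\ge\frac J{16}\,n^{-800c_0-1/20}\ge20$.
\end{proof}

\section{Sweeps and non-adaptive algorithms}\label{sec:tools}

To \emph{measure} $\theta_{al}$ at precision $x=O(1)$, we compare $a$ with $l$ a total of $\lceil11\ln n/x^2\rceil$ times. By Fact~\ref{fact:conc}, the empirical angle is within $x$ of the truth except with probability $n^{-10}$. We analyze an idealized run in which each inaccurate measurement is replaced by the true value. Each of our algorithms makes fewer than $n^5$ measurements in expectation, so this changes its success probability by $o(1)$.

Our algorithms \emph{accept} items as top and \emph{reject} items as bottom. The undecided items form the \emph{pool}. We write $p$ for $k$ minus the number of accepted items, $m$ for the size of the pool, and $q=m-p$. The algorithm finishes when $p\le0$ or $q\le0$. If no error has been made, the pool has $p$ top items and $q$ bottom items. Discarded items can still be used as columns.

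It is often convenient to index the pool by \emph{positions} $1,\dots,m$ in its true order. For any $h\ge H(S)$, a correct pool then satisfies
\begin{equation}\label{eq:sep}
\delta(p,p+j)\ge\sqrt{j/h}\qquad(1\le j\le q),
\end{equation}
and the mirror image of this bound.

\paragraph{Sweeps.} To \emph{sweep} column $l$ at precision $x$, measure $\theta_{al}$ for every $a$ in the pool. Let $\hat\theta_{(i)}$ be the $i$th largest result. Accept the items whose result exceeds $\hat\theta_{(p+1)}+2x$, and reject those whose result is below $\hat\theta_{(p)}-2x$. Several columns can be swept in one round.

\begin{lemma}\label{lem:sweep}
A sweep of a correct pool makes no error. It accepts every position $a$ with $\theta_{al}>\theta_{p+1,l}+4x$, and it rejects every position $a$ with $\theta_{al}<\theta_{pl}-4x$.
\end{lemma}
\begin{proof}
The column is monotone, so $|\hat\theta_{(i)}-\theta_{il}|\le x$ for every $i$. All the claims follow.
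\end{proof}

\begin{lemma}\label{lem:harm}
A correct pool of size $m$ can be finished in one round, with probability at least $0.99$, using
\begin{enumerate}
\item[(a)] $O(mnh\log n)$ queries, given $h\ge H(S)$;
\item[(b)] $O(mn\log^2n/D_0)$ queries, given $D_0\le D(k,k+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_l=\theta_{kl}-\theta_{k+1,l}$, with the original ranks. Sweeping $l$ at a precision below $g_l/4$ decides every item. For (a), sweep all columns at precision $h^{-1/2}/5$.

For (b), order the columns uniformly at random. Sweep the $i$th one at precision $x_i=\sqrt{iD_0/(100n)}$, skipping it if $x_i>1$. The cost is $O(m\log n\sum_i x_i^{-2})$, as claimed. Column $l$ decides every item if its place is at most $a_l=\lfloor6ng_l^2/D_0\rfloor$, and $\sum_la_l\ge5n$. Reveal the places in decreasing order of $a_l$. If all earlier columns have missed, then places $1,\dots,a_l$ are still free, so $l$ succeeds with probability at least $\min(1,a_l/n)$. The failure probability is therefore at most $e^{-5}$.
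\end{proof}

With Lemmas~\ref{lem:H} and~\ref{lem:D}, this proves both upper bounds in Theorem~\ref{thm:one}. Here and below, the algorithm derives its parameter ($h$, $D_0$ or $r$) from the budget. It uses the most conservative value whose cost bound is at most $T/10$, and it aborts if the budget runs out. By Markov's inequality, bounds on the expected cost suffice.

We end this section with median elimination \cite{EMM}. The \emph{value} of a triple $(a,b,l)$ is $\theta_{al}-\theta_{bl}$.

\begin{lemma}\label{lem:best}
Given $M$ triples and $x=O(1)$, we can use $O(M/x^2)$ queries to select a triple whose value is within $x$ of the maximum, with probability at least $1/2$.
\end{lemma}
\begin{proof}
In step $i=1,2,\dots$, estimate each remaining value to within $x_i=(3/4)^ix/6$ with failure probability $2^{-i}/8$. Keep the better half, rounded up, until one triple remains. The best remaining value drops by more than $2x_i$ only if its estimate fails or at least half of the estimates fail. This has probability at most $3\cdot2^{-i}/8$. The total loss is at most $\sum2x_i=x$, and the cost is $O(\sum_iM2^{-i}i/x_i^2)=O(M/x^2)$.
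\end{proof}

\section{An $O(1)$-competitive algorithm against non-adaptive competitors}\label{sec:const}

Given $r\ge\OPT_1(S)/n^2$, we solve $S$ with $O(n^2r)$ expected queries. Put
\[
N=\lceil nr\rceil,\qquad\eta=\frac{c_0\ln n}{nr}.
\]
Lemma~\ref{lem:D} gives $N=O(nr)$ and $D(k,k+1)\ge c/r$. By Lemma~\ref{lem:harm}(b), it suffices to reduce the pool to $n/\ln^2n$ items. We do this by testing items against a \emph{pivot} $b$. In this section items are named by their original ranks.

\subsection{Detecting rare wins}

A \emph{race} of $a$ against $b$ runs as follows. Choose a uniformly random column $l$ and compare $a$ with it. If $a$ loses, stop. Otherwise set a counter to $1$. While the counter is positive, compare both $a$ and $b$ with $l$, add $1$ if $a$ wins, and subtract $2$ if $b$ wins.

\begin{lemma}\label{lem:race}
If $a\ge b$, a race uses at most $5$ queries in expectation. If $a<b$, it runs forever with probability at least $X(a,b)/(2n)$.
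\end{lemma}
\begin{proof}
Let $\alpha=P_{al}$ and $\beta=P_{bl}$. The loop is entered with probability $\alpha$.

If $0<\alpha\le\beta$, the counter has drift at most $-\beta$ and never goes below $-1$. So the loop has at most $2/\beta$ iterations in expectation, and the expected cost is at most $1+4\alpha/\beta\le5$.

If $\alpha\ge6\beta$, then $(1-\alpha/2)(1+3\beta)\le1$, so $2^{-\text{counter}}$ is a supermartingale. It starts at $1/2$, so the loop ends with probability at most $1/2$. Now average over $l$.
\end{proof}

\subsection{Finding a common witness}

In this subsection $\eta\le\pi^2/4$ and $x=\sqrt\eta/128$. A measurement at precision $x$ costs $O(\log n/\eta)=O(N)$.

\begin{lemma}\label{lem:search}
There is a procedure that takes items $a,b$, makes $O(N)$ queries and returns a column $l$. If $a<b$ and $D(a,b)\ge n\eta$, then $\theta_{al}-\theta_{bl}\ge16x$ with probability at least $1/8$.
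\end{lemma}
\begin{proof}
Let $g_l=\theta_{al}-\theta_{bl}$ and $y_i=2^{i-1}\sqrt\eta$ for $0\le i\le i^*=\lfloor\log_2(4\sqrt n)\rfloor$. For each $i$ with $y_i\le\pi/2$, draw $4^i$ uniform columns and apply Lemma~\ref{lem:best} to them with accuracy $y_i/2$. Then apply it to the winners with accuracy $\sqrt\eta/8$. Each scale costs $O(1/\eta)$, so the total cost is $O(\log n/\eta)$.

Let $\Sigma=\sum_i4^i\Pr_l[g_l\ge y_i]$. If some $g_l\ge y_{i^*}$, then $\Sigma\ge4^{i^*}/n\ge4$. Otherwise
\[
\eta\le\E_l\,g_l^2\le\eta/4+\eta\Sigma .
\]
Thus $\Sigma\ge3/4$. With probability at least $1-e^{-3/4}>1/2$, some scale $i$ draws a column with $g_l\ge y_i$. If the two relevant calls to Lemma~\ref{lem:best} succeed, the result has $g_l\ge\sqrt\eta/4-\sqrt\eta/8=16x$.
\end{proof}

\begin{lemma}\label{lem:common}
Let $F$ be a nonempty set of items. Suppose each $a\in F$ comes with a column $l_a$ such that $\theta_{al_a}-\theta_{bl_a}\ge12x$. With $O(|F|N)$ expected queries, we can find one column $l$ such that $\theta_{al}-\theta_{bl}\ge6x$ for all $a\in F$.
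\end{lemma}
\begin{proof}
Pick $a\in F$ uniformly, and measure all of $F$ against $l_a$ at precision $x$. Let $\mu$ be the smallest result. If the result of $a$ is at most $\mu+4x$, return $l_a$. Otherwise delete from $F$ all items with results above $\mu+2x$, and repeat.

The worst item of $F$ has result at most $\mu+2x$, so it is never deleted. On return, its angle is at least $\mu-x\ge\theta_{al_a}-6x$, which proves correctness. Each deletion step removes $a$ and all better items, so the expected size of $F$ at least halves.
\end{proof}

\subsection{The algorithm}

For a pivot $b$ and an integer $L$, the procedure $\textsc{Mark}(b,L)$ has two steps.
\begin{enumerate}
\item For each $a$ in the pool, run $LN$ races against $b$. If they have not all ended after $10L^2N$ queries in total, stop them and mark $a$.
\item Skip this step if $\eta>\pi^2/4$. For each $a$ in the pool, run Lemma~\ref{lem:search} $L$ times, and measure $a$ and $b$ against each returned column at precision $x$. If some measured difference is at least $14x$, put $a$ in $F$ with that column. If $F\neq\emptyset$, obtain a column from Lemma~\ref{lem:common} and measure the pool against it at precision $x$. Mark the items whose results exceed that of $b$ by more than $2x$.
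\end{enumerate}

\begin{lemma}\label{lem:mark}
$\textsc{Mark}(b,L)$ uses $O(mL^2N)$ expected queries, and it marks each $a\ge b$ with probability at most $1/(2L)$. If $b\ge k+\sqrt n$ and $L\ge C$, it marks all top items in the pool except with probability $e^{-cL}$.
\end{lemma}
\begin{proof}
The cost bound is immediate. Step 2 never marks an item $a\ge b$. Step 1 marks it with probability at most $1/(2L)$, by Lemma~\ref{lem:race} and Markov's inequality.

Consider the top items in the pool with $D(a,b)\ge n\eta$. If there are any, then $\eta\le\pi^2/4$, and the worst of them enters $F$ except with probability $(7/8)^L$. In that case the common witness marks them all.

Every other top item $a=k+1-j$ satisfies $rX(a,b)\ge c_0\ln(j+1)$, by Lemma~\ref{lem:dich}. Step 1 misses it with probability at most
\[
\exp\big(-LNX(a,b)/(2n)\big)\le(j+1)^{-c_0L/2}.
\]
The sum over $j\ge1$ is exponentially small in $L$.
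\end{proof}

The algorithm runs in stages $i=1,2,\dots$ while it is unfinished and $m>n/\ln^2n$. Let $L_i=\lceil K\ln(i+1)\rceil$ for a large constant $K$. If $q\ge p$, stage $i$ draws $L_i$ independent uniform pivots from the pool and runs $\textsc{Mark}(b,L_i)$ for each. It rejects every item that none of these calls marks. If $q<p$, it does the mirror image. At the end we apply Lemma~\ref{lem:harm}(b).

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:const}]
Suppose no error has occurred before stage $i$, and $q\ge p$. Each pivot has rank at least $k+\sqrt n$ with probability at least $(q-\sqrt n)/m\ge1/3$. One such pivot is enough to protect the top items. So the stage errs with probability at most $(2/3)^{L_i}+e^{-cL_i}$. For large $K$ these bounds sum to at most $0.01$.

The item in position $t$ is no better than every pivot with probability $(t/m)^{L_i}$. It is then rejected with probability at least $1/2$. So, whether or not errors have occurred, the stage removes at least $m/(2L_i+2)$ items in expectation. The expected cost of all stages is therefore
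\[
O(nN)\sum_{i\ge1}L_i^3\prod_{i'<i}\Big(1-\frac1{2L_{i'}+2}\Big)=O(nN),
\]
since the product decays like $\exp(-\Omega(i/\log i))$. The final round costs $O(n^2r)$.
\end{proof}

\section{An $O(n)$-competitive algorithm against adaptive competitors}\label{sec:linear}

Given $h\ge H(S)$, we solve $S$ with $O(nh)$ expected queries. By Lemma~\ref{lem:H}, this proves the upper bound in Theorem~\ref{thm:active}.

Let $s$ range over the powers of two up to $n$, and let $\Gamma=\sum_ss^{1/4}$. The algorithm repeats the following \emph{attempt} until it finishes. We describe the case $p\le q$; otherwise we use the mirror image.
\begin{enumerate}
\item Draw $s$ with probability $s^{1/4}/\Gamma$. If $s>m$, do nothing. Otherwise put $x=\frac1{400}s^{-1/8}\sqrt{m/h}$.
\item Draw an item $b$ and a list $A$ of $\lfloor m/s\rfloor$ items from the pool, all independently and uniformly.
\item Apply Lemma~\ref{lem:best} with accuracy $x$ to all triples $(a,b,l)$ with $a\in A$ and $l\in[n]$.
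\item Sweep the selected column at precision $x$.
\end{enumerate}
By Lemma~\ref{lem:sweep}, the algorithm never errs. Step 3 costs $O(nhs^{-3/4})$, and step 4 costs $O(hs^{1/4}\log n)$. Both are $O(nhs^{-1/2})$, because $s\le n$. So the expected cost of an attempt is
\[
O(nh/\Gamma)\sum_ss^{-1/4}=O(nh/\Gamma).
\]
We measure progress by $\Phi=(p+1)^{-1/4}+(q+1)^{-1/4}$, which never decreases and lies in $(0,2]$.

\begin{lemma}\label{lem:pot}
From any unfinished state, an attempt increases $\Phi$ by at least $c/\Gamma$ in expectation.
\end{lemma}
\begin{proof}
We name items by their positions. With probability at least $q/(4m)\ge1/8$, we have $\lceil q/4\rceil\le b-p\le\lceil q/2\rceil$. Fix such a $b$, and let $f(i)=\delta(i,b)$ for $i\le b$. Then $f(b)=0$, and \eqref{eq:sep} gives $f(p)\ge\sqrt{m/(8h)}$.

Consider the positions $z_j=\min(2^jp,b)$ for $j\ge0$. We have $\sum_{z_j<b}z_j^{-1/8}<13$. So there are consecutive ones, $z=z_j<b$ and $z'=z_{j+1}\le2z$, with
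\[
f(z)-f(z')\ge\tfrac1{37}z^{-1/8}\sqrt{m/h}.
\]
With probability $s^{1/4}/\Gamma$, the attempt draws the power of two $s\in(z/2,z]$. In that case $f(z)-f(z')>9x$.

Now $m/(2z)\le|A|\le2m/z$. With probability at least $1/4$, the list $A$ avoids all positions before $\lceil z/2\rceil$. Given this, it meets $[\lceil z/2\rceil,z]$ with probability at least $1-e^{-1/4}>1/5$. If step 3 also succeeds, it selects $a\ge\lceil z/2\rceil$ and $l$ with $\theta_{al}-\theta_{bl}\ge f(z)-x$. Since $\theta_{z'l}-\theta_{bl}\le f(z')$, we get
\[
\theta_{al}-\theta_{z'l}>8x .
\]
So at least one of the following cases holds.
\begin{itemize}
\item $\theta_{pl}-\theta_{z'l}>4x$. The sweep rejects all positions from $z'$ on. The new value of $q+1$ is at most $z'-p\le\min(2z,(q+1)/2)$.
\item $\theta_{al}-\theta_{pl}>4x$. The sweep accepts all positions up to $a\ge\lceil p/2\rceil$. The new value of $p+1$ is at most $\lfloor p/2\rfloor+1\le\min(2z,\frac23(p+1))$.
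\end{itemize}
In either case $\Phi$ grows by at least $(1-(2/3)^{1/4})(2z)^{-1/4}\ge cs^{-1/4}$. Given $b$, the events above have joint probability at least $s^{1/4}/(40\Gamma)$. The powers of $s$ cancel, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:pot}, the expected number of attempts is $O(\Gamma)$. Hence the expected total cost is $O(nh)$.

\section{Algorithms with limited rounds}\label{sec:rounds}

\subsection{A competitor with the same number of rounds}

Let $\gap(u)=\delta(u,k+1)$ for $u\le k$, and $\gap(u)=\delta(k,u)$ for $u>k$. Let $T^*=\OPT_R(S)$ and $\eps=c/R^2$, with $c$ small. Define nested sets of ranks by
\[
U_0=[n],\qquad U_i=\{u:\gap(u)^2\le\eps^2|U_{i-1}|/T^*\}.
\]
Our algorithm spends $T/R$ queries in each round on sweeping all $n$ columns at equal precision. A pool of size $m$ is thus swept at squared precision $O(Rnm\log n/T)$. Suppose $T\ge CR^5nT^*\log n$. By Lemma~\ref{lem:sweep} and induction, the pool after round $i$ lies in $U_i$, unless the algorithm has finished. The next lemma therefore proves the upper bound in Theorem~\ref{thm:rounds}(a).

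\begin{lemma}
$U_R$ is empty.
\end{lemma}
\begin{proof}
Otherwise every $U_i$ with $i\le R$ contains $k$ and $k+1$, since they have the smallest gap. Consider an optimal $R$-round algorithm. Put $t_0=0$ and $t_i=T^*/(\eps|U_{i-1}|)$. For $u<v$ in $U_i$ we have $\delta(u,v)\le\gap(u)+\gap(v)$, and hence $t_i\delta(u,v)^2\le4\eps$.

Let $N_u^i$ count the queries involving $u$ in the first $i$ rounds. Call $u$ \emph{quiet at time $i$} if $N_u^j\le t_j$ for all $j\le i$. Let $G_i$ be the event that more than half of $U_i$ is quiet at time $i$. For $u,v\in U_i$, let $E_{uv}$ say that both are quiet at time $i$ and that $N_u^{i+1}>t_{i+1}$. The queries of round $i+1$ are announced before any of them is answered. So Lemma~\ref{lem:swap} applies with $t=2t_i$, and gives
\[
\Pr[E_{uv}]\le2\Pr[N_v^{i+1}>t_{i+1}]+64\eps .
\]
At most $2T^*/t_{i+1}=2\eps|U_i|$ items exceed $t_{i+1}$. Hence, for $u\in U_i$,
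\[
\Pr[G_i,\text{ and $u$ is quiet at time $i$ but not at time }i+1]\le\frac2{|U_i|}\sum_{v\in U_i}\Pr[E_{uv}]\le136\eps .
\]
Summing over times, the probability that $G_0,\dots,G_{i-1}$ hold and a given $u\in U_i$ is not quiet at time $i$ is at most $136R\eps$. By Markov's inequality, $G_i$ is the first event to fail with probability at most $272R\eps$.

So $k$ and $k+1$ are both quiet at time $R$, except with probability $O(R^2\eps)$. By \eqref{eq:half}, the success probability is at most $\frac12+\sqrt{8\eps}+O(R^2\eps)<\frac34$. This is a contradiction.
\end{proof}

\subsection{A fully adaptive competitor}

\begin{lemma}\label{lem:phase}
Given $h\ge H(S)$, four rounds and $O(nh\log^3n)$ queries reduce a correct pool of size $m$ to size at most $16m^{2/3}$ or finish it, with probability $1-O(n^{-9})$.
\end{lemma}
\begin{proof}
Let $s=\lceil m^{2/3}\rceil$ and $x=\sqrt{s/h}/16$. Positions refer to the initial pool. Draw a set $A$ by taking $\lceil10(m/s)\ln n\rceil$ uniform samples from the pool. With probability $1-n^{-9}$, it meets every interval of $s$ positions.

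In round 1, measure $A$ against all columns at precision $x$. For each ordered pair in $A$, select the column with the largest measured difference. In round 2, sweep the selected columns at precision $x$. In rounds 3 and 4, sweep all columns at precision $\sqrt{m'/h}/16$, where $m'$ is the current pool size. Each round costs $O(nh\log^3n)$.

Suppose that before round 3 or 4 the larger side, say the bottom, has $q'>4s$ survivors. Let $z\ge p+q'$ be the last survivor. Choose $a,b\in A$ with $a\in(p,p+s]$ and $b\in(z-s,z]$. Since $z$ survived round 2, the column selected for $(a,b)$ has true difference at most $4x$. Therefore $\delta(a,b)\le8x$. By \eqref{eq:sep},
\[
\delta(p,a)\ge\sqrt{(q'-s)/h}-8x\ge\tfrac12\sqrt{q'/h}>\tfrac14\sqrt{m'/h}.
\]
So this round rejects every position from $a$ on, and leaves fewer than $s$ bottom items. After both rounds, each side has at most $4s$ items.
\end{proof}

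Apply the lemma $J=\min(\lfloor(R-1)/4\rfloor,\lceil\log_2n\rceil)$ times. The pool then has size at most $16^3n^{(2/3)^J}$, and Lemma~\ref{lem:harm}(a) finishes it. With Lemma~\ref{lem:H}, this proves the upper bound in Theorem~\ref{thm:rounds}(b).

\section{Hardness of active top-$K$}\label{sec:hard}

For each lower bound except that of Theorem~\ref{thm:const}, we give a distribution over instances that are all easy for the competitor. We then show that, at a given budget $T$, every algorithm has average success probability below $3/4$. Some instance in the support then has $T_{min}(S,A)>T$.

\subsection{A hard distribution}

We take $k=1$. The parameters are a number of levels $\ell\ge1$, a sparsity $s$, and a scale $\tau$ that is sufficiently large in terms of $n$. We always have $s=1$ unless $\ell=1$. Let $d=\lfloor n/2\rfloor$, $m_0=n-d$ and $M=\lfloor m_0^{4^{1-\ell}}\rfloor$, and assume $M\ge4$. Put
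\[
m_i=M^{4^{\ell-1-i}}\ \ (1\le i<\ell),\qquad m_\ell=2,\qquad m_{\ell+1}=1,\qquad V_i=[m_i],\qquad\eps_i=\frac{m_i}{\sqrt{s\tau}}.
\]
The items of $V_0$ are \emph{contenders}, and the other $d$ items are \emph{references}. Comparisons within either group are fair. Let $W_1,\dots,W_\ell$ be independent uniform $s$-subsets of $[d]$. For $u\in V_0$ and $l\in[d]$, set
\begin{equation}\label{eq:hard}
P_{u,m_0+l}=\frac12+\frac l{8d}+\frac{\one[u\in V_1]}{16}+\sum_{i=1}^\ell\eps_i\,\one[u\in V_{i+1}]\,\one[l\in W_i].
\end{equation}
For large $\tau$ we have $\sum\eps_i\le1/(16d)$. Then these entries lie in $[1/2,3/4]$, are nonincreasing in $u$, and are increasing in $l$. So $P$ is SST.

\begin{lemma}\label{lem:easy}
If $s=1$, every instance in the support has $\OPT_{\ell+1}=O(\tau)$. If $\ell=1$, every instance in the support has $\OPT_1=O(n^2\tau)$.
\end{lemma}
\begin{proof}
The row sums separate $V_1$, $V_0\setminus V_1$ and the individual references by constant margins. So counting wins identifies all of these with probability $0.99$, in one round and at a cost that does not depend on $\tau$.

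Let $s=1$. In round $i+1$, compare each item of $V_i$ with the reference in $W_i$ a total of $\lceil C\sqrt{m_i}/\eps_i^2\rceil$ times. By Hoeffding's inequality, this identifies $V_{i+1}$ except with probability $m_ie^{-C\sqrt{m_i}/2}$. The round costs $O(\tau/\sqrt{m_i})$. Summing over $i$ proves the first claim.

For the second claim, compare every pair $C\tau$ times. After identifying $V_1$ and the references, output the item of $V_1$ with more wins against $W_1$. Since $C\tau s\eps_1^2=4C$, Hoeffding's inequality applies again.
\end{proof}

\subsection{Proof of hardness}

In the \emph{delayed run}, the answers in round $t\le\ell$ are generated without the terms $i\ge t$ of the sum in \eqref{eq:hard}. Any later round is answered truthfully.

\begin{lemma}\label{lem:delay}
Let $s=1$. The success probabilities of the true and delayed runs differ by at most $\sqrt{96T/(\tau dM)}$.
\end{lemma}
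\begin{proof}
In the delayed run, the answers before round $t$ depend on the hidden data only through the labels of the references, the label sets of $V_0,\dots,V_{t-1}$, and $W_1,\dots,W_{t-2}$. So, for $i\ge t$, a query in round $t$ involves both $V_{i+1}$ and $W_i$ with probability at most $m_{i+1}/(dm_{t-1})$. By Minkowski's inequality, the expected square of the omitted terms is at most
\[
\frac1{\tau dm_{t-1}}\Big(\sum_{i\ge t}m_i\sqrt{m_{i+1}}\Big)^2\le\frac{4m_t^3}{\tau dm_{t-1}}\le\frac{32}{\tau dM}.
\]
The last step uses $m_{t-1}\ge m_t^4$ and $m_t\ge M$ for $t<\ell$, and $m_{\ell-1}\ge M$ for $t=\ell$. By the chain rule and Fact~\ref{fact:kl}, the divergence of the delayed run from the true run, including the hidden data, is at most $192T/(\tau dM)$. Apply Pinsker's inequality.
\end{proof}

\begin{lemma}\label{lem:last}
Let $s\le d^{1/8}$. Suppose everything is known except $W_\ell$ and the order of the two items of $V_\ell$, and that these are uniform and independent. Fix a list of queries. Call a pair consisting of an item of $V_\ell$ and a reference \emph{heavy} if it is queried more than $s\tau\ln d/96$ times. If there are $\kappa$ heavy pairs, the success probability is at most $\frac12+s\kappa/d+d^{-1/4}$.
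\end{lemma}
\begin{proof}
Let $\nu$ be the law of the answers when the term $i=\ell$ is omitted. Fix which of the two items is best. It suffices to show that the law of the answers is within $s\kappa/d+d^{-1/4}$ of $\nu$ in total variation.

Omitting the term on heavy pairs changes the law by at most $s\kappa/d$. Call the resulting mixture $\mu$. For a pair that is not heavy, the likelihood ratio has second moment at most
\[
(1+6\eps_\ell^2)^{s\tau\ln d/96}\le d^{1/4}.
\]
Hence, for independent uniform $s$-sets $W$ and $W'$,
\[
1+\chi^2(\mu\|\nu)\le\E\,d^{|W\cap W'|/4}\le\sum_{j}\binom sj\Big(\frac sd\Big)^jd^{j/4}\le\exp(d^{-1/2}).
\]
So $\mu$ is within $d^{-1/4}$ of $\nu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:active}]
Take $\ell=s=1$, and omit the sum in \eqref{eq:hard} throughout the run. The algorithm then succeeds with probability at most $1/2$, and each query involves $W_1$ with probability at most $1/d$. The divergence from the true run is at most $24T/(d\tau)$. So $T=\Omega(n\tau)$ is necessary, while $\OPT_2=O(\tau)$.
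\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:one}]
Take $\ell=1$. A non-adaptive algorithm makes at most $4T/n$ queries involving $V_1$ in expectation.

For $s=1$ this gives $\E[\kappa/d]=O(T/(n^2\tau\log n))$. By Lemma~\ref{lem:last}, $T=\Omega(n^2\tau\log n)$ is necessary, while $\OPT_2=O(\tau)$.

Now choose $s$ uniformly among the powers of two up to $d^{1/8}$. A pair that is queried $t$ times is heavy only for $s<96t/(\tau\ln d)$. These values of $s$ sum to at most $192t/(\tau\ln d)$. There are $\Omega(\log n)$ choices of $s$, and the queries do not depend on $s$. Therefore
\[
\E[s\kappa/d]=O\big(T/(n^2\tau\log^2n)\big).
\]
So $T=\Omega(n^2\tau\log^2n)$ is necessary, while $\OPT_1=O(n^2\tau)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rounds}]
For (b), take $\ell=R$ and $s=1$. A delayed run of $R$ rounds never uses the term $i=\ell$, so it succeeds with probability at most $1/2$. By Lemma~\ref{lem:delay}, $T=\Omega(\tau dM)$ is necessary, while $\OPT_{R+1}=O(\tau)$. Also $M=\Omega(n^{4^{1-R}})$. If $M<4$, the claim follows from Theorem~\ref{thm:active} instead.

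For (a), take $\ell=R-1$, $s=1$ and $T=\lfloor c\tau d\ln d\rfloor$. Since $R$ is fixed, $M$ is a fixed positive power of $n$ up to constants. So the true and delayed runs differ by $o(1)$. In the delayed run, Lemma~\ref{lem:last} applies to the last round, with $\kappa\le96cd$. For small $c$ the success probability is below $3/4$, while $\OPT_R=O(\tau)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:const}]
Let $k=\lceil n/2\rceil$, and let $\eps$ be sufficiently small in terms of $n$. Items $1,\dots,k-1$ beat item $k$ with probability $1-\eps$ and always beat the bottom items. All other comparisons are fair. This instance is SST, and $H=\Omega(n/\eps)$.

With $O(1/(n\eps))$ comparisons of every pair, we can identify the first $k-1$ items by counting wins, and see item $k$ beat one of them. So $\OPT_1=O(n/\eps)=O(\OPT_\infty)$ by Lemma~\ref{lem:H}.
\end{proof}

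\begin{remark}
The lower bounds in Theorems~\ref{thm:active}--\ref{thm:rounds} hold for every $k$. For $k\le n/2$, start from a hard instance on $n-k+1$ items and add $k-1$ items that always beat them. The competitor recognizes the new items by counting wins, and their comparisons can be simulated for free. For $k>n/2$, use the mirror image.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AKP} A. Agarwal, S. Khanna, P. Patil. PAC top-$k$ identification under SST in limited rounds. AISTATS, 2022.
\bibitem{ABM} J.-Y. Audibert, S. Bubeck, R. Munos. Best arm identification in multi-armed bandits. COLT, 2010.
\bibitem{BMP} M. Braverman, J. Mao, Y. Peres. Sorted top-$k$ in rounds. arXiv:1906.05208.
\bibitem{BMW} M. Braverman, J. Mao, S. M. Weinberg. Parallel algorithms for select and partition with noisy comparisons. STOC, 2016.
\bibitem{BWV} S. Bubeck, T. Wang, N. Viswanathan. Multiple identifications in multi-armed bandits. ICML, 2013.
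\bibitem{CGMS} X. Chen, S. Gopi, J. Mao, J. Schneider. Competitive analysis of the top-$K$ ranking problem. arXiv:1605.03933.
\bibitem{CLM} X. Chen, Y. Li, J. Mao. A nearly instance optimal algorithm for top-$k$ ranking under the multinomial logit model. arXiv:1707.08238.
\bibitem{CMM} V. Cohen-Addad, F. Mallmann-Trenn, C. Mathieu. Instance-optimality in the noisy value- and comparison-model. arXiv:1806.08182.
\bibitem{EMM} E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. JMLR 7, 2006.
\bibitem{GR} M. Goldberger, N. Rudi. Optimal top-$k$ identification from pairwise comparisons. arXiv:2607.08979.
\bibitem{HSRW} R. Heckel, N. B. Shah, K. Ramchandran, M. J. Wainwright. Active ranking from pairwise comparisons and when parametric assumptions do not help. Ann. Statist. 47(6), 2019.
\bibitem{JHR} K. Jamieson, D. Haas, B. Recht. The power of adaptivity in identifying statistical alternatives. NIPS, 2016.
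\bibitem{RLS} W. Ren, J. Liu, N. B. Shroff. The sample complexity of best-$k$ items selection from pairwise comparisons. arXiv:2007.03133.
\bibitem{SVC} E. M. Saad, N. Verzelen, A. Carpentier. Active ranking of experts based on their performances in many tasks. arXiv:2306.02628.
\bibitem{SBGW} N. B. Shah, S. Balakrishnan, A. Guntuboyina, M. J. Wainwright. Stochastically transitive models for pairwise comparisons: statistical and computational issues. arXiv:1510.05610.
\bibitem{SW} N. B. Shah, M. J. Wainwright. Simple, robust and optimal ranking from pairwise comparisons. JMLR 18, 2018.
\bibitem{SJR} M. Simchowitz, K. Jamieson, B. Recht. The simulator: understanding adaptive sampling in the moderate-confidence regime. COLT, 2017.
\bibitem{TZZ} C. Tao, Q. Zhang, Y. Zhou. Collaborative learning with limited interaction: tight bounds for distributed exploration in multi-armed bandits. arXiv:1904.03293.
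\end{thebibliography}

\appendix
\section{Probability and Information Theory Preliminaries}\label{app}

Let $\phi(\alpha)=\arcsin\sqrt\alpha$. The affinity of two discrete laws is $\aff(\mu,\nu)=\sum_z\sqrt{\mu(z)\nu(z)}$. For Bernoulli laws with means $\alpha$ and $\beta$, it equals $\cos(\phi(\alpha)-\phi(\beta))$. Divergences use natural logarithms.

\begin{fact}\label{fact:conc}
If $\hat\alpha$ is the average of $t$ independent Bernoulli variables with mean $\alpha$, then $\Pr[|\phi(\hat\alpha)-\phi(\alpha)|\ge x]\le2e^{-tx^2}$.
\end{fact}
\begin{proof}
Use the Chernoff bound in its divergence form, together with $\KL\ge-2\ln\aff$ and $-2\ln\cos x\ge x^2$.
\end{proof}

\begin{fact}\label{fact:aff}
Let $\mu$ and $\nu$ be the laws of a run under two rules for answering queries. Suppose that on every path, the squared differences between the two angles of the answered queries sum to at most $B$. Then for every event $E$,
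\[
\mu(E)\le\nu(E)+\sqrt B,\qquad\mu(E)\le2\nu(E)+2B .
\]
\end{fact}
\begin{proof}
Fix the coins. Induction on the decision tree, using $\cos x\ge1-x^2/2$, gives $1-\aff(\mu,\nu)\le B/2$. Both $\mu(E)-\nu(E)$ and $\sqrt{\mu(E)}-\sqrt{\nu(E)}$ are at most $\sqrt{2(1-\aff(\mu,\nu))}$. The two bounds follow, and they survive averaging over the coins.
\end{proof}

\begin{fact}\label{fact:kl}
Let $x=\phi(\alpha)-\phi(\beta)$, and identify $\alpha,\beta$ with their Bernoulli laws.
\begin{enumerate}
\item If $\alpha\ge6\beta$, then $\alpha\le3x^2$.
\item If $\beta\le\alpha\le6\beta$, then $\KL(\alpha\|\beta)\le24x^2$.
\item If $\beta\in[1/4,3/4]$, then $\KL(\alpha\|\beta)\le\chi^2(\alpha\|\beta)\le6(\alpha-\beta)^2$.
\item For any discrete laws $\mu,\nu$ and $t>0$, the ratio $\Lambda=\nu/\mu$ satisfies $\mu(\Lambda<e^{-t})\le(\KL(\mu\|\nu)+1)/t$.
\end{enumerate}
\end{fact}
\begin{proof}
The first claim follows from $x\ge\sqrt\alpha-\sqrt\beta$. The next two follow from $\KL\le\chi^2=(\alpha-\beta)^2/(\beta(1-\beta))$, and from $\alpha-\beta\le2x\sqrt{\alpha(1-\beta)}$ for $\alpha\ge\beta$. For the last, $\E_\mu(\ln\Lambda)_+\le\E_\mu\Lambda\le1$, so $\E_\mu(\ln\Lambda)_-\le\KL(\mu\|\nu)+1$. Apply Markov's inequality.
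\end{proof}

\end{document}
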